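\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cC}{{\cal C}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\title{Non-extreme $N=2$ black holes for a general prepotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the near-extreme partners of the regular single-centre BPS black holes of 4d $N=2$ supergravity. The prepotential and the charges are arbitrary, and the asymptotic moduli may lie anywhere in the basin of attraction. Mass and entropy have asymptotic expansions to all orders in the non-extremality parameter, with coefficients given by quadratures. We obtain the entropy explicitly through fourth order and bound the error. The fourth order term is the covariant derivative of the Yukawa coupling. The same tensor destroys the inner horizon, which survives small scalar hair for all charges if and only if the moduli space is symmetric. For a general cubic prepotential we express the result by the intersection numbers and find where the brane--antibrane entropy formula fails.
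\end{abstract}

\section{Introduction}

Supersymmetric $N=2$ black holes are well understood. Behrndt \cite{be} described the axion-free solution and its entropy for a general cubic prepotential, and soon afterwards the solution was known for any prepotential \cite{bls,de}. Away from extremality, however, the solution and the brane--antibrane entropy formula of \cite{be} cover only the torus.

This restriction has been hard to remove. The toroidal ansatz works only for special intersection numbers \cite{kw}. Exact solutions have been found for symmetric moduli spaces and for special truncations of other models, see e.g.\ \cite{gops,cc,emv}. For a generic model the leading correction to the entropy was studied in \cite{bcs}. Larsen \cite{la} gave the term linear in the temperature for any prepotential, assuming that a family with a smooth extreme limit exists. Recently Zhang and Zhou \cite{zz} determined a non-analytic term at resonant non-BPS attractors, order by order in the displacement of the moduli. Their resonance is absent for BPS attractors.

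\smallskip

Here we prove that the near-BPS family exists for every prepotential and at finite displacement of the moduli, and we determine its thermodynamics to all orders. The explicit result is eq.~(\ref{main}). Its first term is that of \cite{la}, and to our knowledge the others are new.

We first collect what we need about the BPS solutions. Next we construct the non-extreme black holes and derive their mass and entropy. We then follow them behind the horizon and find the models in which they have an inner horizon. Finally we return to the cubic prepotential, the heterotic quantum correction and the microscopic picture of \cite{be}.

\section{Susy black holes and their moduli}

We consider ungauged two-derivative $N=2$ supergravity with constant hyper multiplets and $G_N=1$. A static spherical black hole with charge vector $\Gamma=(p^I,q_I)$ has the metric
\be
ds^2=-e^{2U}dt^2+e^{-2U}dr^2+R^2d\Omega\ ,\qquad e^{2U}=\frac{r^2-c^2}{R^2}\ .
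\ee
The parameter $\mu$ of \cite{be} is $2c$. We put $r=c\coth c\tau$, so that infinity is at $\tau=0$ and the horizon at $\tau=\infty$. The field equations become \cite{fgk}
\be\label{eom}
\ddot U=e^{2U}V\ ,\qquad \nabla_\tau\dot z=\tfrac12e^{2U}\nabla V\ ,\qquad
\dot U^2+|\dot z|^2-e^{2U}V=c^2\ .
\ee
Here $V=W^2+|\nabla W|^2$, and $W=|Z|$ is the modulus of the central charge. Norms and gradients refer to the real metric $|dz|^2=g_{A\bar B}dz^Ad\bar z^{\bar B}$. The boundary conditions are $U(0)=0$, $z(0)=z_\infty$, and
\be
M=-\dot U(0)\ ,\qquad S=\pi R^2|_{r=c}\ ,\qquad c=2TS\ .
\ee
The BPS solutions have $c=0$ and obey $\dot U=-e^UW$, $\dot z=-e^U\nabla W$.

Our only assumption is that the BPS black hole is regular. That is, $W$ has a critical point $z_*$ in the interior of moduli space with $W_0=W(z_*)>0$, and $z_\infty$ lies in the basin ${\cal B}$ of points that flow to $z_*$. The extreme mass and entropy are $M_0=W(z_\infty)$ and $S_0=\pi W_0^2$.

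\medskip

Let us first expand around the attractor. Special geometry gives (see e.g.\ \cite{fgk})
\be\label{sg}
D_A\bar Z=0\ ,\qquad D_{\bar B}D_AZ=g_{A\bar B}Z\ ,\qquad
D_AD_BZ=i\,\cC_{ABC}\,g^{C\bar D}D_{\bar D}\bar Z\ .
\ee
The Yukawa coupling $\cC_{ABC}$ is covariantly holomorphic, and $D_A\cC_{BCD}$ is totally symmetric. We use Riemann normal coordinates $\phi$ at $z_*$ and a K\"ahler gauge with $Z(z_*)>0$. Differentiating repeatedly along a geodesic with the help of (\ref{sg}) gives, up to a phase,
\be
\frac Z{W_0}=1+\frac{|\phi|^2}2+\frac i6\,\cC(\phi^3)
+\frac1{24}\Big(|\phi|^4+|\cC(\phi,\phi,\cdot)|^2+2i\,D\cC(\phi^4)\Big)+O(\phi^5)\ .
\ee
The imaginary part enters $|Z|$ only at sixth order. So $w=W/W_0=1+\frac12|\phi|^2+w_3+w_4+\dots$, where $w_3$ and $w_4$ are the real parts of the cubic and quartic terms. Since $|\nabla w_3|^2=\frac14|\cC(\phi,\phi,\cdot)|^2$, we find
\be\label{Q}
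\begin{gathered}
w_3=\tfrac16\,{\rm Re}\big(i\,\cC_{ABC}\phi^A\phi^B\phi^C\big)\ ,\qquad
\Lambda:=\tfrac14|\phi|^4+|\nabla w_3|^2\ ,\\
Q:=w_4-\tfrac16\Lambda=\tfrac1{12}\,{\rm Re}\big(i\,D_A\cC_{BCD}\,\phi^A\phi^B\phi^C\phi^D\big)\ .
\end{gathered}
\ee
These are polynomials on the tangent space at $z_*$. By the Gauss lemma the gradient of $\frac12|\phi|^2$ is exactly $\phi$, and hence
\be\label{V}
\hat V:=V/W_0^2=1+2|\phi|^2+8w_3+(10w_4+\Lambda)+O(\phi^5)\ .
\ee

\medskip

Next we use the harmonic functions as coordinates, as in \cite{mv,mops}. Let $\Omega$ be the normalized symplectic section. The real vector $H\propto e^{-U}{\rm Im}(e^{-i\arg Z}\Omega)$ lies in the hyperplane $\Gamma^\perp$ of vectors symplectically orthogonal to $\Gamma$. The map $(U,z)\mapsto H\in\Gamma^\perp$ is a local diffeomorphism, and with the proper normalization the BPS equations read $\dot H=\Gamma$ \cite{bls,de}. Thus
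\be
H=h+\Gamma\tau\ ,
\ee
where $h$ encodes $z_\infty$. With $\sigma=e^{-U}/W_0$ we have $H=\sigma\Gamma$ at $z=z_*$. Over ${\cal B}$ the map is injective, because two points with the same $H$ keep the same $H$ under the flow and both end up near $z_*$, where it is injective. So $H$ is a global coordinate, with values in an open cone.

In this coordinate the metric $G=dU^2+|dz|^2$ has an inverse $K=G^{-1}$ which is homogeneous of degree two, and
\be\label{G}
G(H,\cdot)=-dU\ ,\qquad G(\Gamma,\cdot)=-d(e^UW)\ ,\qquad G(\Gamma,\Gamma)=e^{2U}V\ .
\ee
We split $H=\theta\,\Gamma+\xi$, where $\theta$ is the linear function $-dU|_{H=\Gamma}$. The vector $\xi$ is annihilated by $dU|_{H=\Gamma}$ and is therefore a tangent vector of moduli space at $z_*$. Evaluated on $h$, the two pieces are the slopes of the BPS solution at its horizon,
\be
R=W_0\big(1+\theta(h)\,r+\dots\big)\ ,\qquad z=z_*+\xi(h)\,r+\dots\ .
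\ee

The derivative along the BPS flow is $\Gamma\cdot\partial=w\,\partial_\sigma-\sigma^{-1}\nabla w\cdot\nabla$. On $\sigma^n$ times a form of degree $m$ in $\phi$ it acts as $(n-m)/\sigma$, up to higher orders in $\phi$. This has a consequence that we use twice:
\begin{quote}
$(*)$ If $f$ is homogeneous of degree $n$ in $H$, its Taylor series in $\phi$ is fixed recursively by $\Gamma\cdot\partial f$ and by the Taylor term of degree $n$.
\end{quote}
From $\Gamma\cdot\partial\theta=1$ and $\Gamma\cdot\partial\xi=0$ we get in this way
\be\label{thxi}
\theta=\sigma\big(1+\tfrac12|\phi|^2-w_3+O(\phi^4)\big)\ ,\qquad
\xi=\sigma\big(\phi-\nabla w_3+O(\phi^3)\big)\ .
\ee
Finally we need one quantity that depends on the whole BPS solution,
\be\label{I}
I(H)=\int_0^\infty\rho(H+\Gamma\tau)\,d\tau\ ,\qquad
\rho=K(d\theta,d\theta)-\theta^2-|\xi|^2\ .
\ee
By (\ref{thxi}) we have $\rho=|\nabla\theta|^2-|\xi|^2=\sigma^2\,O(\phi^4)$. Along the flow $\sigma\sim\tau$ and $\phi\sim\xi/\tau$. So the integral converges, and $I=\sigma^3\,O(\phi^4)$.

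\section{Non-extreme black holes}

Let ${\cal B}_0\subset{\cal B}$ be compact. By enlarging it we may assume that it contains a neighbourhood of $z_*$ and is mapped into itself by the flow. Let ${\cal U}$ be a neighbourhood of ${\cal B}_0$ with compact closure in ${\cal B}$. We will show the following.

\smallskip

{\em There is a $c_0>0$ such that for all $z_\infty\in{\cal B}_0$ and $0<c<c_0$ there is a regular, asymptotically flat black hole with charges $\Gamma$. It is the only one whose scalars stay in ${\cal U}$ and whose horizon values of $(R,z)$ are close to $(W_0,z_*)$. If $z_\infty$ is close enough to $z_*$, a black hole exists for every $c>0$.}

\smallskip

The rescaling $\tau\to c\tau$, $e^{-U}\to c\,e^{-U}$ leaves $R$ unchanged and sets $c=1$ in (\ref{eom}). We use these variables from now on. The parameter $c$ then appears only in the boundary condition
\be\label{bc}
H(0)=c\,h\ .
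\ee
With $x=\coth\tau$, $\Delta=x^2-1$ and $u=\log(R/W_0)$ the equations are
\be\label{xeq}
(\Delta u')'=1-e^{-2u}\hat V\ ,\qquad \nabla_x(\Delta z')=\tfrac12e^{-2u}\nabla\hat V\ .
\ee
Integrating from $x=1$ and dividing by $\Delta$ gives an equation for $(u',z')$ which is a contraction on a small complex disc around $x=1$. So for given horizon values $v=(u,\phi)|_{x=1}$ there is exactly one regular solution, and it is analytic in $(x,v)$. The constraint in (\ref{eom}) holds because it is conserved and holds at $x=1$.

For $v=0$ we get $u=\phi=0$, i.e.\ $H=\Gamma\sinh\tau$. This is the $AdS_2\times S_2$ black hole. Around it all fields obey the same linear equation, as in \cite{gijt},
\be\label{L}
Lf:=(\Delta f')'-2f=0\ ,
\ee
with regular solution $f\propto x$. Regarding $v$ as a tangent vector at $H=\Gamma$, this means $\delta H=v\cosh\tau$.

The difficulty is that (\ref{bc}) is imposed near the tip $H=0$ of the cone, where $G$ is singular, and in a direction that need not be close to $\Gamma$. We therefore pass to the variable $P=G(\dot H-\Gamma,\cdot)$. By (\ref{G}) the Lagrangian $\frac12G(\dot H,\dot H)+\frac12e^{2U}V$ equals $\frac12G(\dot H-\Gamma,\dot H-\Gamma)$ up to a total derivative. Hence
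\be\label{ham}
\dot H=\Gamma+KP\ ,\qquad \dot P=-\tfrac12\,\partial K(P,P)\ ,\qquad 2\,P\cdot\Gamma+K(P,P)=1\ .
\ee
For $v=0$ one has $P=d\theta/(1+\cosh\tau)$, which is finite at the tip.

Now multiply $K$ by a cutoff function of $z$ that equals one on ${\cal U}$ and has compact support in ${\cal B}$, and extend it by zero to all of $\Gamma^\perp$. Since $K$ has degree two, the modified evolution equations are locally Lipschitz everywhere and smooth for $H\neq0$. We solve them on $0\le\tau\le1$, with the data of the regular solution at $\tau=1$. For small $v$ the function $\theta$ increases strictly, so each trajectory meets $H=0$ at most once. The difference quotients with respect to $v$ therefore obey a linear equation whose coefficients are bounded and converge for all but one $\tau$. By dominated convergence the map $v\mapsto H(0)$ is $C^1$.

This map sends $0$ to $0$, and since $\delta H=v\cosh\tau$ its derivative there is the identity. So (\ref{bc}) has a unique small solution,
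\be\label{v}
v=c\,h+o(c)\ .
\ee

It remains to see that this trajectory does not feel the cutoff. The Lipschitz bound gives $H=\Gamma\sinh\tau+O(c)$ and $P=O(1)$. Inserting this in (\ref{ham}) we get
\be\label{bounds}
\xi(H)=O(c)\ ,\qquad H=ch+\Gamma\tau+O\big((c+\tau)^3\big)\qquad(0\le\tau\le1)\ .
\ee
The point $ch+\Gamma\tau$ lies over ${\cal B}_0$, and by compactness its length is comparable to $c+\tau$. Thus there is a fixed $\tau_0>0$ such that, for small $c$ and $\tau\le\tau_0$, the scalars lie in ${\cal U}$ and $\sigma$ is comparable to $c+\tau$. For $\tau\ge\tau_0$ we have $\phi=O(c)$. So we have solved the true equations. The solution avoids $H=0$ and hence depends smoothly on $c>0$.

For the last claim, note that a shift of $\tau$ sets $u|_{x=1}=0$. The regular trajectories then sweep out a manifold in phase space with coordinates $x$ and $\phi_h=\phi|_{x=1}$. On it $\sigma^{-2}=\Delta e^{-2u}$ and $\phi=x\phi_h+O(\phi_h^2)$. So $(\sigma^{-2},\phi)$ are also good coordinates near any compact piece of the line $\phi=0$, including the horizon $\sigma^{-2}=0$. For $z_\infty$ near $z_*$ and all $c\ge c_0$ the manifold therefore contains a point with $\sigma=c/W_0$ and $z=z_\infty$. We take that point as $\tau=0$.

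\section{Mass and entropy}

We can now state the main result. {\em At fixed $\Gamma$ and $z_\infty$, the mass and the entropy have asymptotic expansions to all orders in $c^n\log^kc$, with coefficients given by quadratures. Uniformly for $z_\infty\in{\cal B}_0$,}
\be\label{main}
\boxed{\ \log\frac S{S_0}=2\theta\,c-\Big(\frac{\theta^3}3+\theta|\xi|^2-2w_3(\xi)-I\Big)c^3+10\,Q(\xi)\,c^4+O(c^5\log c)\ }
\ee
{\em where $\theta$, $\xi$ and $I$ are evaluated on $h$.} There is no term of order $c^2$.

We derive this from the Hamilton--Jacobi function (see \cite{adot}, and \cite{ckp} for its first order expansion around a BPS solution). We compute it near $z_*$, carry it along the BPS flow to all of ${\cal B}$, and then bound the error.

\medskip

The symplectic product of two variations of a regular solution is conserved. It vanishes on the horizon, where $\delta U$ and $\delta z$ are finite and $(\dot U,\dot z)\to(-1,0)$. So the manifold of regular trajectories is Lagrangian. Near $\phi=0$ it has the form $(\dot U,\dot z)=-(\partial_UY,\nabla Y)$ with
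\be\label{HJY}
(\partial_UY)^2+|\nabla Y|^2=1+\sigma^{-2}\hat V\ .
\ee
Let $Y_m$ be the part of degree $m$ in $\phi$. We use the variable $y=\sqrt{1+\sigma^{-2}}$, for which $\partial_U=(y-y^{-1})\partial_y$. Since $\dot z=0$ on the horizon, $Y_m$ vanishes at $y=1$ for $m\ge1$. The solution $v=0$ and its linearization give
\be\label{Y2}
\partial_UY_0=y\ ,\qquad Y_1=0\ ,\qquad Y_2=\tfrac12(y-y^{-1})|\phi|^2\ .
\ee
For $m\ge3$, $Y_m$ enters the degree $m$ part of (\ref{HJY}) as $2(y^2-1)y^{-m}\partial_y(y^mY_m)$, and all other terms are known from lower degrees. With (\ref{V}) we find
\be
\partial_y(y^3Y_3)=4w_3\,y^3\ ,\qquad
\partial_y(y^4Y_4)=5w_4\,y^4-\tfrac12\Lambda\,(y^2-1-y^{-2})\ ,
\ee
and therefore
\be\label{Y4}
Y_3=w_3\Big(y-\frac1{y^3}\Big)\ ,\qquad
Y_4=w_4\,y-\frac\Lambda2\Big(\frac1{3y}-\frac1{y^3}+\frac1{y^5}\Big)-\frac Q{y^4}\ .
\ee
Only the last term is even in $y$.

By (\ref{G}) we have $P=d\Phi$ with $\Phi=w/\sigma-Y$, and
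\be\label{HJ}
2\,\Gamma\cdot\partial\Phi+K(d\Phi,d\Phi)=1\ .
\ee
We insert $y=\sigma^{-1}\sqrt{1+\sigma^2}$ and drop an additive constant. Up to degree four in $\phi$ the result is analytic at $\sigma=0$,
\be\label{inner}
\Phi=\sigma\Big(\frac12+\frac{|\phi|^2}4-\frac{w_3}2+\dots\Big)
-\sigma^3\Big(\frac1{24}+\frac{3|\phi|^2}{16}-\frac{9w_3}8+\dots\Big)+\sigma^4Q(\phi)+O(\sigma^5)\ ,
\ee
where the dots are quartic terms that we do not need.

In higher degrees logarithms may appear. Let ${\cal A}$ be the class of polynomials in $\log\sigma$ with coefficients analytic at $\sigma=0$. Then every Taylor coefficient $\Phi^{(m)}$ lies in $\sigma{\cal A}$. Indeed, if this holds below degree $m$, then (\ref{HJ}) gives $\partial_\sigma(y^m\Phi^{(m)})\in\sigma^{-m}{\cal A}$, and one integration proves it in degree $m$.

\medskip

Now fix an order $\ell\ge4$. We write the Taylor polynomial of $\Phi$ of degree $\ell$ as $\sum_{n=1}^\ell\hat\Phi_n+\Xi$. Here $\hat\Phi_n$ is $\sigma^n$ times a polynomial in $\phi$ and $\log\sigma$, and $\Xi$ has coefficients in $\sigma^{\ell+1}{\cal A}$. Sorting (\ref{HJ}) by powers of $\sigma$ gives the transport equations
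\be\label{tr}
2\,\Gamma\cdot\partial\Phi_n=\delta_{n1}-\sum_{i+j=n-1}K(d\Phi_i,d\Phi_j)\ .
\ee
Because $\nabla w$ and $\nabla\Phi$ vanish at $\phi=0$, the $\hat\Phi_n$ solve them up to $O(\phi^{\ell+1})$.

We turn these into exact solutions over all of ${\cal B}$ by induction on $n\le\ell$. Let $\chi(z)$ be a cutoff function that equals one near $z_*$ and is supported in the normal coordinate chart. Let $e_n$ be $2\,\Gamma\cdot\partial(\chi\hat\Phi_n)$ minus the right side of (\ref{tr}), and put
\be\label{quad}
\Phi_n(H)=\chi\hat\Phi_n+\frac12\int_0^\infty e_n(H+\Gamma\tau)\,d\tau\ .
\ee
Up to logarithms $e_n=\sigma^{n-1}O(\phi^{\ell+1})$, so the integrand and its $H$-derivatives decay at least like $\tau^{n-\ell-2}$. Hence $\Phi_n$ is $\sigma^n$ times a polynomial in $\log\sigma$ with smooth coefficients on ${\cal B}$. It solves (\ref{tr}) and has the Taylor polynomial $\hat\Phi_n$. It is the only such function, since the difference of two is constant along the flow and tends to zero. In particular it depends neither on $\chi$ nor on $\ell$.

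The first four functions are
\be\label{Phi}
\Phi_1=\frac\theta2\ ,\qquad\Phi_2=0\ ,\qquad
\Phi_3=-\frac{\theta^3}{24}-\frac{\theta|\xi|^2}8+\frac{w_3(\xi)}4+\frac I8\ ,\qquad\Phi_4=Q(\xi)\ .
\ee
They solve (\ref{tr}) because $\Gamma\cdot\partial I=-\rho$. By $(*)$ it is then enough to compare the degree $n$ term of $\Phi_n$ with (\ref{inner}). This is immediate for $n=1,2,4$. For $n=3$, eq.~(\ref{thxi}) gives $(\frac18+\frac68+\frac14)\sigma^3w_3=\frac98\sigma^3w_3$, as required.

\medskip

To control the error we set
\be
\Psi=\sum_{n=1}^\ell\Phi_n+\chi\,\Xi\ ,\qquad {\cal E}=2\,\Gamma\cdot\partial\Psi+K(d\Psi,d\Psi)-1\ .
\ee
The function ${\cal E}$ is small in two ways. By (\ref{tr}) it is $\sigma^\ell$ times a polynomial in $\log\sigma$, of some degree $k$, whose coefficients are smooth in $(\sigma,z)$ down to $\sigma=0$. For $\ell=4$ we have $k=0$. It is also $O(\phi^{\ell+1})$ at each $\sigma$, since $\Psi-\Phi=O(\phi^{\ell+1})$. Over ${\cal U}$ the ratio $|\xi|/\sigma$ is comparable to the distance from $z_*$. Taylor's formula and (\ref{bounds}) therefore give, along our black hole and for $\tau\le\tau_0$,
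\be\label{dE}
|\partial_H{\cal E}|\ \lesssim\ \frac{|\xi|^\ell}{\sigma}\,(1+|\log\sigma|)^k\ \lesssim\ \frac{c^\ell\,|\log c|^k}{c+\tau}\ .
\ee
By (\ref{ham}) the difference $\Pi=P-d\Psi(H)$ obeys
\be
\dot\Pi=-\tfrac12\,\partial_H{\cal E}-\tfrac12\,\partial K(\Pi,P+d\Psi)-(\partial^2\Psi)K\,\Pi\ .
\ee
The coefficients of $\Pi$ are bounded, and at $\tau_0$ we have $\Pi=d(\Phi-\Psi)=O(c^\ell)$. Gronwall's inequality and (\ref{dE}) yield $\Pi(0)=O(c^\ell\log^{k+1}c)$.

Finally, (\ref{G}) gives $-\dot U=e^UW+P\cdot H$. Undoing the rescaling we get $M=M_0+c^2P(0)\cdot h$, that is
\be\label{mass}
M=M_0+c\sum_{n=1}^\ell(\sigma\partial_\sigma\Phi_n)(ch)+O(c^{\ell+2}\log^{k+1}c)\ .
\ee
For $\ell=4$ this reads
\be
M=M_0+\tfrac12\theta\,c^2+3\Phi_3(h)\,c^4+4Q(\xi)\,c^5+O(c^6\log c)\ .
\ee
At fixed charges and moduli the first law \cite{gkk} is $dM=TdS=\frac c2\,d\log S$, and $S\to S_0$ as $c\to0$ by (\ref{v}). An integration by parts gives
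\be
\log\frac S{S_0}=\frac{2(M-M_0)}c+2\int_0^c\frac{M(c')-M_0}{c'^2}\,dc'\ .
\ee
With (\ref{mass}) this proves the expansion of the entropy to all orders. For $n\le4$ the coefficient of $c^n$ is $2(n+1)\Phi_n(h)$, which is (\ref{main}).

\section{The inner horizon}

The toroidal solutions have a second horizon at $r=-c$, and the two entropies obey $S_+S_-=S_0^2$ \cite{la2,cgp,gops}. This product rule holds on any family with two regular horizons and a smooth extreme limit \cite{gjn1,gjn2}. But is the second horizon there? For one scalar with exponential couplings this was studied in \cite{da,gjn2}, and \cite{gjn2} uses a third order solvability condition of the kind we need below. In $N=2$ supergravity the answer is governed by $Q$.

A shift of $\tau$ again sets $u|_{x=1}=0$, so the interior depends only on the horizon value of the scalars. In this section we call that value $v$. We say that the inner horizon {\em survives} if the solution extends regularly to $x=-1$ with the scalars in a fixed small ball around $z_*$. We will show:

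\smallskip

{\em For small $v$ the inner horizon can survive only if $\nabla Q(v)=O(v^4)$. In particular, by (\ref{v}), it is lost at all small $c>0$ whenever $\nabla Q(\xi(h))\ne0$. It survives for all small $v$ at the BPS attractors of all integer charges if and only if $D_A\cC_{BCD}\equiv0$.}

\smallskip

The last condition characterizes the symmetric special K\"ahler spaces \cite{cvp}.

Between the horizons we put $x=-\tanh s$ and $e^{2U}=(1-x^2)/R^2$. The equations are then (\ref{eom}) with $\tau\to s$, $V\to-V$ and $c=1$. Suppose that the inner horizon survives, and let $\tilde v$ be the value of $(u,\phi)$ on it. Its scalar part is small by assumption. The solution is a translate in $s$ of the one with the same scalars and $u=0$ at $x=-1$. For both solutions the strictly concave function $U(s)$ has its maximum near $s=0$. So the translation is small, and all of $\tilde v$ is small.

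Eq.~(\ref{xeq}) is invariant under $x\to-x$. For any small $v$ and $\tilde v$ we can therefore take on $[0,1]$ the solution regular at $x=1$, and on $[-1,0]$ the one regular at $x=-1$. To first order these are $vx$ and $-\tilde vx$. Continuity of the first derivatives at $x=0$ thus fixes $\tilde v$ as an analytic function of $v$. A necessary condition for the inner horizon is then that the analytic function $J(v)=\phi(0^+)-\phi(0^-)$ vanishes.

Through second order (\ref{xeq}) is solved by
\be
\phi=v\,x+(x^2-1)\nabla w_3(v)\ ,\qquad u=-\tfrac12|v|^2(x^2-1)\ ,
\ee
where we used $L(x^2-1)=4x^2$. This is regular at both ends, so it holds on both halves and $J=O(v^3)$. At third order the Christoffel term vanishes, since the first order solution runs along a ray in normal coordinates. What remains is
\be
L\phi_3=2x(x^2-1)\,\nabla\Lambda(v)+\tfrac12x^3\,\nabla(10w_4+\Lambda)(v)\ .
\ee
We multiply by $x$ and integrate over both halves. Since $xLf=[\Delta(xf'-f)]'$, the left side gives minus the jump of $\phi_3$. The right side gives $-\frac8{15}\nabla\Lambda+\frac15\nabla(10w_4+\Lambda)=2\nabla Q$. Hence
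\be\label{J}
J(v)=-2\,\nabla Q(v)+O(v^4)\ ,
\ee
which is the first claim.

Suppose now that the inner horizon survives for all small $v$. Then $Q\equiv0$ by (\ref{J}), and since $D\cC$ is totally symmetric it vanishes at $z_*$. Every point of moduli space is the attractor of some real charge vector, and the attractor depends continuously on the direction of this vector. So the attractors of integer charges are dense, and survival at all of them forces $D\cC\equiv0$.

\smallskip

Before proving the converse, let us see what replaces the horizon. For this we assume that the moduli space is complete and that $V$ and $|\nabla V|$ grow at most exponentially with the distance from $z_*$. Take $s_1$ large and then $v$ small, so that $\dot U<-\frac12$ and $\phi$, $\dot z$ are small at $s_1$. As long as $|\dot z|$ stays small, $e^{2U}(V+|\nabla V|)\lesssim e^{-s/2}$, and this in turn keeps $|\dot z|$ small. It follows that
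\be
|\dot z|\to\beta\ ,\qquad\dot U\to-\sqrt{1-\beta^2}\qquad(s\to\infty)\ ,
\ee
and that $\beta\to0$ as $v\to0$. If $\beta=0$, then $z$ and $u$ converge exponentially and the inner horizon survives. If $\beta\ne0$, then $R=e^{-U}/\cosh s\to0$, and the scalar curvature $-2|\dot z|^2e^{-2U}R^{-4}$ diverges after a finite proper time. The interior then ends on a spacelike singularity.

These assumptions hold for the symmetric spaces. In that case the interior solution, reduced along $t$, is a geodesic in a Riemannian symmetric space which contains the $(U,z)$-space as a totally geodesic subspace \cite{bmg,cfg}. The gauge field part of the velocity has squared length $e^{2U}V$ and vanishes at both ends. In a symmetric space the velocity of a geodesic, translated to a base point, stays in one orbit of the isotropy group. So the initial velocity $(\dot U,\dot z)=(1,0)$ lies in the same orbit as a vector $(-\sqrt{1-\beta^2},\beta n)$ with $|n|=1$. We can rotate $n$ into a fixed maximal flat of the moduli space, and an isotropy orbit meets the tangent space of a flat in finitely many points. Thus $\beta$ takes only finitely many values and must vanish for small $v$. This proves the converse.

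\section{Cubic prepotentials and quantum corrections}

Let us now evaluate (\ref{main}) for the black holes of \cite{be}. We write $(abd)=C_{ABC}a^Ab^Bd^C$ and $(ab)_A=C_{ABC}a^Bb^C$, and we denote the inverse of $C_{ABC}p^C$ by $D_p^{AB}$. The charges are $\Gamma=(q_0,p^A)$. We take $q_0,h_0>0$ and $p^A,h^A$ in the K\"ahler cone. The axion-free fields are the fixed points of a reflection symmetry, so all gradients can be computed within this sector. There one has \cite{be,mv}
\be
e^{-4U}=4H_0\,{\cal V}(H)\ ,\qquad{\cal V}(H)=\tfrac16(HHH)\ ,\qquad G=\partial\partial U\ ,\qquad S_0=2\pi\sqrt{q_0{\cal V}(p)}\ .
\ee
We define four numbers $a_j$, two of which may be complex conjugate, and a function $E$ by
\be
a_0=\frac{h_0}{q_0}\ ,\qquad {\cal V}(p+rh)={\cal V}(p)\prod_{j=1}^3(1+a_jr)\ ,
\ee
\be
E(p,h)=(ppp)\,D_p^{AB}(hh)_A(hh)_B+3(phh)^2-4(pph)(hhh)\ .
\ee
Direct substitution shows that $E$ is invariant under $h\to h+\lambda p$. Our result becomes
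\be\label{cubic}
\log\frac S{S_0}=\frac12\sum_{j=0}^3\arsinh(ca_j)+\delta+O(c^5\log c)\ ,
\ee
\be\label{delta}
\delta=-\frac{3}{8(ppp)^2}\Big[c^3\int_0^\infty E(p+rh,h)\,dr-\frac52\,c^4E(p,h)\Big]\ .
\ee

To derive this, we first read off $w_3$ and $Q$ from the BPS metric. Consider the BPS solution $H=\Gamma\tau+\xi$ near $r=1/\tau=0$, in units $W_0=1$. It obeys $r\phi'=\nabla w/R$ and $R''=-R|\phi'|^2$. Solving in powers of $r$ gives $\phi=\xi r+\nabla w_3\,r^2+\phi_3r^3+\dots$ with $\xi\cdot\phi_3=\Lambda+2w_4$, and then
\be
\log R=-\tfrac12|\xi|^2r^2-2w_3(\xi)\,r^3-(Q+\Lambda)(\xi)\,r^4+O(r^5)\ .
\ee
In the cubic model $\theta=\frac14\sum a_j$ and $\log R=\frac14\sum\log(1+b_jr)$ with $b_j=a_j-\theta$. Hence
\be
|\xi|^2=\tfrac14\textstyle\sum b_j^2\ ,\qquad w_3=-\tfrac1{24}\sum b_j^3\ ,\qquad 16\,Q=\sum b_j^4-16\Lambda\ .
\ee
This gives $\frac13\theta^3+\theta|\xi|^2-2w_3=\frac1{12}\sum a_j^3$, which accounts for the sum in (\ref{cubic}).

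Next let $U_3$ be the third derivative of $U$ at $\Gamma$. We have $U_3(\xi,\xi,\xi)=12w_3$, and by homogeneity $U_3(\Gamma,\cdot,\cdot)=-2G$. So $16\Lambda=|U_3(\xi,\xi,\cdot)|^2$. The $H_0$ part of this cancels $b_0^4$. In the $H^A$ block $U_3(p,\cdot,\cdot)=-2G$, which makes the rest of $16Q$ invariant under shifts of $\xi^A$ by multiples of $p^A$. We may thus replace $\xi^A$ by a vector $\eta^A$ with $(pp\eta)=0$. On such vectors $G=-\frac32(p\,\cdot\,\cdot)/(ppp)$ and $U_3=-\frac32C/(ppp)$, while $G(p,p)=\frac34$. Therefore
\be
\sum_{j=1}^3b_j^4=\frac{18(p\eta\eta)^2}{(ppp)^2}\ ,\qquad
|U_3(\eta,\eta,\cdot)|^2=\frac{27(p\eta\eta)^2}{2(ppp)^2}-\frac{3\,D_p^{AB}(\eta\eta)_A(\eta\eta)_B}{2(ppp)}\ ,
\ee
and $Q=\frac3{32}E(p,h)/(ppp)^2$.

The $H_0$ part also drops out of $\rho$. In the other block we have $K^{AB}=2H^AH^B-4{\cal V}D_H^{AB}$ and $\partial_A\theta=\frac34(pp)_A/(ppp)$. Together with $\theta^2+|\xi|^2=G|_\Gamma(H,H)$ this gives $\rho=-\frac38E(H,p)/(ppp)^2$. Shift invariance and homogeneity imply $E(h+\tau p,p)=\tau^{-2}E(p+h/\tau,h)$. Inserting $I$ and $Q$ in (\ref{main}) we arrive at (\ref{delta}).

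\medskip

As an example take the heterotic model of \cite{be}, ${\cal V}=H^1H^2H^3+\kappa(H^3)^3$, where $\kappa=\frac13$ is the one-loop correction. Shifting $h$ so that its third component vanishes, one finds
\be
E(p,h)=-\frac{48\kappa\,(X_1X_2)^2}{p^1p^2-3\kappa(p^3)^2}\ ,\qquad X_i=h^ip^3-p^ih^3\ .
\ee
For $\kappa=0$ we have $\delta=0$, and the sum in (\ref{cubic}) is the known toroidal entropy. For $\kappa=\frac13$ let $\|p\|^2=p^1p^2-(p^3)^2$, and let $\zeta$ be the hyperbolic angle between $p$ and $h$ in this Lorentzian metric. The integral is elementary and gives
\be\label{het}
\delta=\frac{(X_1X_2)^2}{6\,{\cal V}(p)^2}\Big[\frac{\zeta}{\sinh\zeta}\,\frac{c^3}{\|p\|\,\|h\|}-\frac{5\,c^4}{2\,\|p\|^2}\Big]\ .
\ee
Moreover $Q\neq0$ unless $X_1X_2=0$. So for generic moduli the one-loop term destroys the inner horizon of the near-extreme solution, in the sense of section 5.

There is an independent check at first order in $\kappa$. To this order the change of $\Phi$ is minus the change of the action, evaluated on the toroidal solution. Take $p=(1,1,1)$ and the limiting case $H^1=H^2=\sinh(\tau+\gamma)$, $H^3=\sinh\tau$. With $f=(H^3)^2/(H^1H^2)$ the change is
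\be
\frac\kappa8\int_0^\infty\partial^2f(\dot H-p,\dot H-p)\,d\tau+\frac\kappa4f\big|_{\tau=\infty}
=\frac\kappa4\,e^{-2\gamma}\Big(1+2\tanh\frac\gamma2\Big)\ ,
\ee
where the integrand is rational in $\tanh\frac12(\tau+\gamma)$. In terms of $\epsilon=\sinh\gamma=ch^1$ this is $\frac\kappa4(1-\epsilon+\frac34\epsilon^3-\frac12\epsilon^4+\dots)$. On the other hand, the functions $\Phi_1$, $\Phi_3$ and $\Phi_4$ of (\ref{Phi}) change by $-\frac14\kappa\epsilon$, $\frac3{16}\kappa\epsilon^3$ and $-\frac18\kappa\epsilon^4$. The two results agree up to the irrelevant constant.

\section{The microscopic picture}

What does this mean for the state counting? In the axion-free sector $H_0$ decouples from the $H^A$, and its regular solution is $H_0=q_0\sinh(\tau+\arsinh ca_0)$. The $j=0$ term of (\ref{cubic}) is therefore exact. If we define $N_L-N_R=q_0$ and $2\sqrt{N_LN_R}=ch_0$, the entropy takes the Cardy form
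\be
S=2\pi\sqrt{\frac{c_{\rm eff}}6}\,\big(\sqrt{N_L}+\sqrt{N_R}\big)\ ,\qquad
c_{\rm eff}=(ppp)\,e^{2\delta+O(c^5\log c)}\prod_{j=1}^3\Big(\sqrt{1+c^2a_j^2}+ca_j\Big)\ .
\ee
In the dilute gas limit $ch^A\to0$ we recover the leading central charge $(ppp)$ of the wrapped 5-brane \cite{msw}, in agreement with \cite{bcs}.

For the torus $a_j=h^j/p^j$, and each factor of the product is $(\sqrt{N_5}+\sqrt{N_{\bar5}})^2/p^j$ with $N_5-N_{\bar5}=p^j$ and $2\sqrt{N_5N_{\bar5}}=ch^j$. This is the brane--antibrane formula of \cite{hms,be}. We see that it extends to the cubic prepotential of every Calabi--Yau threefold through order $c^2$. For any number of 4-cycles there are just three effective stacks of branes, given by the roots of ${\cal V}(p+rh)$. The first deviation is $\delta$.

This deviation cannot be absorbed in another choice of the stacks. Every such product gives a $\log(S/S_0)$ that is odd in $c$. More generally, the same holds for any splitting $S=S_L+S_R$ with $S_L^2-S_R^2=S_0^2$, $S_L$ even and $S_R$ odd in $c$, since then $S(c)S(-c)=S_0^2$. The $c^4$ term of (\ref{main}) excludes all formulas of this type as soon as $Q(\xi)\ne0$.

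\section{Conclusion}

Every regular single-centre BPS black hole of $N=2$ supergravity with vector multiplets is the limit of a family of non-extreme black holes with the same charges and moduli. We obtained the mass and entropy of this family to all orders in $c$, and the entropy explicitly through $c^4$. The derivation used only special geometry. It therefore includes axions, general dyonic charges and the instanton corrections to the prepotential that were left out in \cite{be}.

The $c^4$ term is proportional to $D_A\cC_{BCD}$, and the same tensor obstructs the inner horizon. So the loss of this horizon can be read off from the thermodynamics outside the black hole. The persistence of the inner horizon under scalar hair, on which the product rule rests, is a special property of the symmetric models.

Some questions remain open. We have not shown that the expansion converges, and for moduli far from the attractor we have proved existence only at small $c$. Our analysis is classical and neglects higher derivative terms as well as the quantum fluctuations of the throat at very low temperature. Finally, we have no microscopic derivation of $\delta$. Eq.~(\ref{delta}) is a definite prediction that a description of the wrapped 5-brane beyond the dilute gas limit has to reproduce.

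\end{document}
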